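\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\M{{\mathcal M}}
\def\F{{\mathcal F}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Line arrangements and smooth points of the center set: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Gavrilov and Movasati on the smoothness
of the center set at a logarithmic foliation defined by $d+1\geq 3$ lines in
general position. The residues need only be distinct natural numbers, not
coprime. The proof covers every real arrangement, and every complex arrangement
with distinct critical values; the original proof assumes both conditions. The
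remaining complex arrangements, which the wording of the original theorem
admits, are not covered.
\end{abstract}

\section{Introduction}

Let $\F(d)$, $d\geq2$, be the vector space of one-forms on $\C^2$ with polynomial
coefficients of degree at most $d$. A point is a \emph{center} of
$\omega\in\F(d)$ if near this point $\omega$ is a unit times $dH$, where $H$ has
a Morse critical point there. By the Poincar\'e--Lyapunov theorem the forms with
a center make up a constructible set. Its Zariski closure, the \emph{center set}
$\M(d)$, is therefore also its closure in the usual topology.

The center-focus problem asks for the irreducible components of $\M(d)$.
Ilyashenko \cite{Il} proved that the Hamiltonian foliations form a component, by
combining Melnikov integrals with the monodromy of a vanishing cycle. Movasati
\cite{Mov} proved the same for each family of logarithmic foliations. Gavrilov
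and Movasati \cite{GM} then asked at which points of the family defined by lines
the set $\M(d)$ is smooth.

Let $l_1,\dots,l_{d+1}$ be polynomials of degree one, whose zero lines we denote
by the same letters. They are \emph{in general position} if any two of them meet
in one point, called a \emph{vertex}, and no three are concurrent. Equivalently,
together with the line at infinity they have no triple point. For natural numbers
$n_1,\dots,n_{d+1}\geq1$ put
\begin{equation}\label{log}
F=\prod_i l_i,\qquad f=\prod_i l_i^{n_i},\qquad
\alpha=\frac{df}{f}=\sum_i n_i\frac{dl_i}{l_i},\qquad \omega_0=F\alpha\in\F(d).
\end{equation}

\begin{theorem}\label{main}
Let the $n_i$ be distinct and the lines $l_i$ in general position. Suppose that
at least one of the following holds:
\begin{itemize}
\item[\rm(a)] the $l_i$ have real coefficients;
\item[\rm(b)] $f$ has $d(d-1)/2$ distinct non-zero critical values.
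\end{itemize}
Then $\omega_0$ is a smooth point of $\M(d)$. Near $\omega_0$ the center set has
dimension $3(d+1)$ and consists of the forms obtained from $\omega_0$ by moving
the lines and the residues slightly.
\end{theorem}

The closest earlier result is \cite[Theorem 1]{GM}, which asserts smoothness for
distinct and pairwise coprime $n_i$. Its statement mentions neither (a) nor (b),
but its proof assumes both: (b) at the start of Section 5, and (a) in Section 6.
Theorem \ref{main} thus contains every case proved there. For real lines it gives
the statement of \cite{GM} with no further hypothesis and without coprimality.
For complex lines it falls short of that statement in one respect: \emph{we do
not treat non-real arrangements for which $f$ has, off the lines, a degenerate
critical point or two critical points with the same value.}

The proof in \cite{GM} develops a Picard--Lefschetz theory for $x^my^n$,
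determines the homology of the fibers of $f$ and the whole monodromy orbit of a
vanishing cycle, and then applies a theorem on relatively exact forms. None of
this is needed here. From topology we take only the fact that if a Melnikov
integral vanishes at one center, then it vanishes at all of them. The rest is
linear algebra. On the forms whose integrals all vanish, the Gelfand--Leray
derivative is an endomorphism with eigenvalues $0,-1/n_1,\dots,-1/n_{d+1}$, and
its eigenvectors are the variations of the residues and of the individual lines.

The overall scheme is Ilyashenko's. Passing from one real oval to the next goes
back to A'Campo and Gusein-Zade \cite{AC,GZ}, and part (i) of Proposition
\ref{index} is the form of their computation found in \cite[Section 4]{GM}; we
reprove it in explicit coordinates. The induction on the residues, which handles
equal critical values, was suggested by the weighted distance between chambers in
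Varchenko's bilinear form \cite{Va2} and by the intersection numbers of Kita and
Yoshida \cite{KY}. Noether's theorem appears in connection with the Gauss--Manin
derivative in \cite[Section 1]{Mov}.

Section \ref{s2} describes the singular points of $\omega_0$ and the fibration
$f$. Section \ref{s3} computes one intersection index, and Section \ref{s4}
deduces that the orbit of any vanishing cycle spans all the others. Section
\ref{s5} contains the linear algebra, and Theorem \ref{main} is proved in Section
\ref{s6}. Its hypotheses are in force throughout.

\section{The fibration of a product of lines}\label{s2}

Put $F_i=F/l_i$ and $n=\sum n_i$. Let $Z$ be the set of critical points of $f$
off the lines, and let $L_t=f^{-1}(t)$. For a real arrangement, a \emph{chamber}
is a connected component of $\R^2\setminus\{F=0\}$.

\begin{proposition}\label{zeros}
The two coefficients of $\omega_0$ have no common zero at infinity, and they have
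$d^2$ simple common zeros in $\C^2$. These are the vertices, where
$d\omega_0\neq0$, and the points of $Z$. In case {\rm(a)}, $Z$ consists of one
point $p_\Delta$ in each bounded chamber $\Delta$.
\end{proposition}

\begin{proof}
Denote top degree parts by a bar. Contracting $\bar\omega_0$ with the Euler field
gives $n\bar F$. On $\{\bar l_i=0\}\setminus\{0\}$ we have
$\bar\omega_0=n_i\bar F_i\,d\bar l_i\neq0$. So there is no zero at infinity, and
by B\'ezout's theorem there are $d^2$ zeros in $\C^2$, with multiplicity.

Along $l_i$ we have $\omega_0=n_iF_i\,dl_i$, which vanishes only at the vertices.
The linear part of $\omega_0$ at $l_i\cap l_j$ is a non-zero multiple of
$n_il_j\,dl_i+n_jl_i\,dl_j$. This zero is simple, and $d\omega_0\neq0$ there
because $n_i\neq n_j$. This leaves total multiplicity $d(d-1)/2$ for $Z$. It
remains to find that many distinct points in $Z$. In case (b) this is the
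hypothesis. In case (a) there are $d(d-1)/2$ bounded chambers, and $|f|$ has a
maximum in each of them (compare \cite{Va1}).
\end{proof}

The map $f$ is a locally trivial fibration over $\C^*\setminus f(Z)$. Indeed, the
lines and the line at infinity form a normal crossing divisor in $\P^2$, along
which $\alpha$ has the non-zero residues $n_1,\dots,n_{d+1},-n$. So near each
point of $\P^2\setminus Z$ there is a holomorphic vector field $w$ tangent to the
divisor with $\alpha(w)=1$. After gluing these fields by a partition of unity,
the flow of $(\dot t/t)\,w$ transports the fibers along any path $t(s)$ in
$\C^*\setminus f(Z)$. The same construction applies when the lines move and stay
in general position.

Each $p\in Z$ is a Morse point of $f$, with a vanishing cycle
$\delta_p(t)\subset L_t$ for $t$ near $f(p)$. Call a family of subspaces
$V_t\subset H_1(L_t,\C)$ \emph{invariant} if it is preserved by transport along
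all paths in $\C^*\setminus f(Z)$. We write $\delta_p\in V$ if
$\delta_p(t)\in V_t$ for $t$ near $f(p)$. The Picard--Lefschetz formula
\cite{AGV} says that the monodromy around $c\in f(Z)$ changes a cycle $\gamma$ by
$\pm\sum_{f(p)=c}\langle\gamma,\delta_p\rangle\delta_p$. Hence, for invariant $V$,
\begin{equation}\label{PL}
\gamma\in V_t\quad\Longrightarrow\quad
\sum_{f(p)=c}\langle\gamma,\delta_p\rangle\,\delta_p\in V_t ,
\end{equation}
where the $\delta_p$ are transported to $L_t$ along one and the same path.

\section{An intersection index}\label{s3}

In this section the lines are real. On a bounded chamber $\Delta$ the function
$\log|f|$ is strictly concave. So for $t$ between $0$ and $f(p_\Delta)$ the set
$\delta_\Delta(t)=L_t\cap\Delta$ is an oval. These ovals avoid the critical
points, so the family extends to a complex neighbourhood of that open interval.
Thus $\delta_\Delta(t)$ is the cycle which vanishes at $p_\Delta$ along any path
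close to the interval.

\begin{proposition}\label{index}
Let $\Delta,\Delta'$ be bounded chambers with a common edge on $l_k$, and choose
the signs of the $l_i$ so that all are positive on $\Delta$. For small
$\varepsilon>0$, transport $\delta_\Delta(\varepsilon)$ along
$t=\varepsilon e^{\sqrt{-1}\,\phi}$, $0\leq\phi\leq\pi n_k$. The result is
represented by a loop $\gamma$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\langle\gamma,\delta_{\Delta'}\rangle=\pm1$.
\item[\rm(ii)] Any chamber other than $\Delta,\Delta'$ which meets $\gamma$ is
separated from $\Delta$ either by just one side of $\Delta$, or by just two
consecutive sides. The residues of the separating lines are smaller than $n_k$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider an edge of $\Delta$, lying on $l_m$ and ending on $l_i$ and $l_j$. Put
$$
u=\frac{l_i}{l_i+l_j},\qquad
v=l_m\Big((l_i+l_j)^{n_i+n_j}\prod_{s\neq i,j,m}l_s^{n_s}\Big)^{1/n_m}.
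$$
The expression in brackets is positive on the closed edge. So $(u,v)$ are
holomorphic coordinates near it, real exactly at the real points. In them the
edge is $[0,1]\times\{0\}$ and
\begin{equation}\label{chart}
f=u^{n_i}(1-u)^{n_j}v^{n_m}.
\end{equation}
At a real point of this chart, $l_i,l_j,l_m$ have the signs of $u,1-u,v$, and the
other $l_s$ are positive.

Near each vertex $l_i\cap l_m$ of $\Delta$, mark the point where the oval crosses
the line $\{l_i=l_m\}$. On this line $f$ is $l_i^{n_i+n_m}$ times a function
which is positive at the vertex. As $t$ turns, let the marked point follow it on
this line. Then $\arg l_i=\phi/(n_i+n_m)+o(1)$ at the marked point. Here $o(1)$
refers to $\varepsilon\to0$, and all arguments are continuous and vanish for
$\phi=0$. In the chart \eqref{chart} the two marked points have
$u=re^{\sqrt{-1}\,\psi}$ and $1-u=r'e^{\sqrt{-1}\,\psi'}$, where $r,r'=o(1)$ and
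$$
\psi=\frac{\phi}{n_i+n_m}+o(1),\qquad \psi'=\frac{\phi}{n_j+n_m}+o(1).
$$
Join them by the following path in the $u$-plane. First move on the circle
$|u|=r$ as $\arg u$ goes from $\psi$ to $0$. Then follow the segment $[r,1-r']$.
Finally move on the circle $|1-u|=r'$ as $\arg(1-u)$ goes from $0$ to $\psi'$.
Lift this path to $L_t$ by solving \eqref{chart} for $v$, continuously in $\phi$
and with $v>0$ for $\phi=0$. The lift stays in the chart, because $|v|$ is at
most $1+o(1)$ times the larger of its values at the two marked points. The lifts
for all the edges form a loop in $L_t$ which depends continuously on $\phi$ and
is the oval for $\phi=0$. Let $\gamma$ be this loop for $\phi=\pi n_k$.

On the part of $\gamma$ in the chart \eqref{chart} we have
$$
n_i\arg u+n_j\arg(1-u)+n_m\arg v=\pi n_k .
$$
On the first circular arc, $0\leq\arg u\leq\psi$ and $\arg(1-u)=o(1)$, so
$\arg v\geq\pi n_k/(n_i+n_m)-o(1)>0$. The second arc is symmetric, and on the
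segment $\arg u=\arg(1-u)=0$. Hence at a real point the three arguments are
$a\pi,b\pi,c\pi$, with integers satisfying
$$
an_i+bn_j+cn_m=n_k,\qquad a,b\geq0,\qquad ab=0,\qquad c\geq1 .
$$

Suppose $m\neq k$. Then $n_m<n_k$, since the residues are distinct. Also
$n_i<n_k$ if $a>0$, and $n_j<n_k$ if $b>0$. The signs of $l_i,l_j,l_m$ are
$(-1)^a,(-1)^b,(-1)^c$. So the point lies in $\Delta$ or in a chamber as in (ii),
and in particular not in $\Delta'$.

Suppose $m=k$. Then $a=b=0$ and $c=1$, so the real points are those over the
segment, and they lie in $\Delta'$. This proves (ii). Near these points $u$ is a
coordinate on the fiber, and $\delta_{\Delta'}$ is its real axis. The loop
$\gamma$ arrives from ${\rm Im}\,u>0$, follows the segment, and leaves into
${\rm Im}\,u<0$. It meets $\delta_{\Delta'}$ nowhere else, which proves (i).
\end{proof}

\section{The orbit of a vanishing cycle}\label{s4}

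Call two chambers \emph{adjacent} if they have a common edge.

\begin{lemma}\label{chambers}
If two bounded chambers are opposite at a vertex, then one of the other two
chambers at that vertex is bounded. Any two bounded chambers are joined by a
chain of adjacent bounded chambers.
\end{lemma}

\begin{proof}
We may assume $d\geq3$, since for $d=2$ there is only one bounded chamber. The
four chambers at a vertex are the intersections of four quadrants with a convex
region, cut out by the other $d-1$ lines. The directions of the rays contained in
this region form a convex cone. It contains no line, so its non-zero vectors form
a connected set. If this set avoids two opposite closed quadrants, then it lies
in just one of the other two open quadrants. This proves the first claim.

It follows that the bounded chambers at a given vertex are joined to one another.
A segment of $l_k$ between consecutive vertices $l_k\cap l_i$ and $l_k\cap l_j$
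is a side of the triangle formed by $l_i,l_j,l_k$, so it is an edge of a bounded
chamber. These segments connect all the vertices, and the second claim follows.
\end{proof}

\begin{theorem}\label{orbit}
An invariant family $V$ which contains $\delta_p$ for one $p\in Z$ contains
$\delta_q$ for all $q\in Z$.
\end{theorem}

\begin{proof}
\emph{Case} (a). Call a bounded chamber \emph{good} if its oval belongs to $V$,
and suppose that some bounded chamber is not good. By Lemma \ref{chambers} there
are adjacent bounded chambers $\Delta,\Delta'$ with $\Delta$ good and $\Delta'$
not. Choose them so that the line $l_k$ between them has the smallest possible
residue. The loop $\gamma$ of Proposition \ref{index} belongs to $V$.

Let $\Delta''\neq\Delta'$ be a bounded chamber which meets $\gamma$. By
Proposition \ref{index}(ii) and Lemma \ref{chambers}, it is reached from $\Delta$
in at most two steps through adjacent bounded chambers, crossing only lines with
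residue smaller than $n_k$. By the choice of $k$, it is good.

Now apply \eqref{PL} with $c=f(p_{\Delta'})$, along a path close to the real
axis. The vanishing cycles in the sum are ovals. Every term other than that of
$\Delta'$ is zero or belongs to $V$, and the term of $\Delta'$ is
$\pm\delta_{\Delta'}$. So $\Delta'$ is good, a contradiction.

\emph{Case} (b). For fixed $n_i$, the arrangements in general position which
satisfy (b) form a Zariski open subset of $\C^{3(d+1)}$. As it is not empty, it
is path connected and contains a real point. Along a path in this set the
critical values remain distinct. The fibrations at its two ends are therefore
isomorphic, with vanishing cycles corresponding to vanishing cycles, and the
claim follows from case (a).
\end{proof}

\section{Forms with vanishing Melnikov integrals}\label{s5}

The logarithmic forms are parameterized by
$$
\tau(\lambda_1,\dots,\lambda_{d+1},l_1,\dots,l_{d+1})
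=l_1\cdots l_{d+1}\sum_i\lambda_i\frac{dl_i}{l_i}.
$$
Let $T$ be the image of the differential of $\tau$ at our point $(n_i,l_i)$, and
put $\beta_i=\sum_{j\neq i}n_j\,dl_j/l_j$. Since $\tau$ is linear in $\lambda$
and in each $l_i$, the space $T$ is spanned by the forms
$$
F\,\frac{dl_i}{l_i}\qquad\text{and}\qquad
\sigma_i(g)=F_i\,(n_i\,dg+g\beta_i),\quad \deg g\leq1 .
$$
Let $\rho_i(\omega)$ be the pull-back of $\omega$ to the line $l_i$. It vanishes
exactly when $l_i$ is invariant. The following lemma is classical.

\begin{lemma}\label{lines}
Let $\omega\in\F(d)$ satisfy $\rho_j(\omega)=0$ for all $j$ in a set $J$ of $s$
indices, and put $l_J=\prod_{j\in J}l_j$. Then
$$
\frac{\omega}{l_J}=\sum_{j\in J}r_j\frac{dl_j}{l_j}+\xi_0,
$$
with polynomials $r_j$ of degree at most $d+1-s$ and a polynomial one-form
$\xi_0$ of degree at most $d-s$.
\end{lemma}

\begin{proof}
Along $l_j$ we have $\omega=a_j\,dl_j$ with $\deg a_j\leq d$. The form $\omega$
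vanishes where two invariant lines meet. So $a_j=r_j\,l_J/l_j$ on $l_j$, with
$\deg r_j\leq d+1-s$. The coefficients of $\omega-\sum r_j(l_J/l_j)\,dl_j$ vanish
on each of these lines, and so are divisible by $l_J$.
\end{proof}

\begin{proposition}\label{tangent}
Let $K$ be the space of $\omega\in\F(d)$ such that
$\int_{\delta_p(t)}\omega/F\equiv0$ for every $p\in Z$. Then $K=T$, and its
dimension is $3(d+1)$.
\end{proposition}

\begin{proof}
The forms $dl_i/l_i$ and $\sigma_i(g)/F=n_i\,d(g/l_i)+(g/l_i)\,\alpha$ are exact
on the fibers near each $p\in Z$. Hence $T\subset K$.

\emph{An endomorphism.} Let $\omega\in K$ and $\eta=\omega/F$. By Stokes'
theorem, the derivative of $\int_{\delta_p(t)}\eta$ at $t=f(p)$ is a non-zero
multiple of the coefficient of $d\eta$ at $p$. So the two-form
$$
F^2d\eta=F\,d\omega-dF\wedge\omega,
$$
which is polynomial of degree at most $2d$, vanishes on $Z$. It also vanishes at
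the vertices, where $F$ and $dF$ do.

We use Max Noether's theorem \cite[\S5.5]{Fu}: if two curves $P=0$ and $Q=0$ of
degree $d$ meet in $d^2$ distinct points of $\C^2$, then every polynomial of
degree at most $2d$ vanishing at these points is $AP+BQ$ with
$\deg A,\deg B\leq d$. By Proposition \ref{zeros} it gives $\omega'\in\F(d)$ with
\begin{equation}\label{GL}
F\,d\omega-dF\wedge\omega=\omega_0\wedge\omega',\qquad\text{that is,}\qquad
d\eta=\alpha\wedge\frac{\omega'}{F}.
\end{equation}
The Gelfand--Leray formula \cite{AGV} now reads
$t\frac{d}{dt}\int_{\delta_p(t)}\eta=\int_{\delta_p(t)}\omega'/F$, so
$\omega'\in K$. The form $\omega'$ is unique up to a constant multiple of
$\omega_0$, and $\omega_0/F$ is closed. Thus $\theta\omega=\omega'$ defines an
endomorphism $\theta$ of $K/\C\omega_0$.

\emph{Its eigenvalues.} The maps $\rho_j$ vanish on $\omega_0$. Along $l_j$ we
have $dF=F_j\,dl_j$ and $\omega_0=n_jF_j\,dl_j$, so \eqref{GL} gives
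\begin{equation}\label{eigen}
\rho_j(\theta\omega)=-\frac1{n_j}\,\rho_j(\omega).
\end{equation}
Hence the image of $\prod_j(\theta+1/n_j)$ is annihilated by all the $\rho_j$. By
Lemma \ref{lines} it consists of forms $F\sum r_j\,dl_j/l_j$ with constant $r_j$,
and $\theta$ annihilates these. Therefore
$$
\theta\,\prod_j\Big(\theta+\frac1{n_j}\Big)=0 .
$$
As the $n_j$ are distinct, $\theta$ is diagonalizable. It suffices to show that
its eigenvectors lie in $T$.

\emph{Its eigenvectors.} If $\theta\omega=0$, then all $\rho_j(\omega)$ vanish by
\eqref{eigen}, and $\omega\in T$ by Lemma \ref{lines}. Suppose that
$\theta\omega=-\omega/n_i$. Then $\rho_j(\omega)=0$ for $j\neq i$, so
$$
\xi:=\frac{\omega}{F_i}=\sum_{j\neq i}r_j\frac{dl_j}{l_j}+\xi_0,
$$
with $\deg r_j\leq1$ and a constant one-form $\xi_0$. Since $\xi=l_i\eta$,
equation \eqref{GL} becomes
\begin{equation}\label{closed}
n_i\,d\xi+\beta_i\wedge\xi=0 .
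\end{equation}
For distinct $j,k\neq i$, multiply \eqref{closed} by $l_jl_k$ and evaluate at
$l_j\cap l_k$. We find $r_j/n_j=r_k/n_k$ at this vertex.

Choose $g$ of degree at most one with $g=r_j/n_j$ on $l_j$ for two indices
$j\neq i$. Every other line meets these two in distinct points, so $g=r_j/n_j$ on
$l_j$ for all $j\neq i$. Then $\xi_1=\xi-n_i\,dg-g\beta_i$ is a constant
one-form. It satisfies \eqref{closed}, because $n_i\,dg+g\beta_i$ does. Thus
$\beta_i\wedge\xi_1=0$, and taking residues gives $dl_j\wedge\xi_1=0$ for all
$j\neq i$. So $\xi_1=0$ and $\omega=\sigma_i(g)\in T$.

\emph{The dimension.} The common kernel of the $\rho_j$ has dimension $d+1$. We
have $\rho_j\sigma_i=0$ for $j\neq i$. Also $\rho_i\sigma_i(g)=0$ exactly when
$g^{n_i}\prod_{j\neq i}l_j^{n_j}$ is constant on $l_i$, that is, when $g$
vanishes on $l_i$. Hence $\dim T=(d+1)+2(d+1)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

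Fix $p\in Z$. Every $\omega$ close to $\omega_0$ has a single zero close to $p$.
Let $R(\omega,t)$ be the return map of $\omega$ along a small vanishing cycle
$\delta_p(t_0)$, on a cross-section parameterized by $f=t$. It is holomorphic
near $(\omega_0,t_0)$, and we use two classical facts about it; see \cite{IY}.

First, $R(\omega,t)\equiv t$ if the zero of $\omega$ near $p$ is a center.
Indeed, in polar coordinates around this zero, with complex radius, the return
map is holomorphic on a disc independent of $\omega$. A Morse first integral
makes it the identity near the origin, and hence on the whole disc.

Second, $df/f=-\varepsilon\,\omega_1/F$ on the leaves of
$\omega_0+\varepsilon\omega_1$. This gives the Poincar\'e--Pontryagin formula
\begin{equation}\label{PP}
R(\omega_0+\varepsilon\omega_1,t)
=t-\varepsilon\,t\int_{\delta_p(t)}\frac{\omega_1}{F}+O(\varepsilon^2).
\end{equation}

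The cycles along which the integral of $\omega_1/F$ vanishes identically in $t$
form an invariant family, by analytic continuation. So if the integral in
\eqref{PP} vanishes identically, then $\omega_1\in K$ by Theorem \ref{orbit}. By
Proposition \ref{tangent}, the differentials at $\omega_0$ of the functions
$R(\cdot,t)-t$ therefore have common kernel $T$. Choose ${\rm codim}\,T$ of these
functions with independent differentials. Their common zeros form a germ of
manifold $Y_p$ at $\omega_0$, with tangent space $T$. It contains every form
close to $\omega_0$ which has a center close to $p$.

For parameters close to $(n_i,l_i)$, the function $\sum\lambda_i\log l_i$ has a
Morse critical point close to $p$. So $\tau$ maps these parameters into $Y_p$.
Its differential has image $T$, so $\tau$ is a submersion onto the germ $Y_p$. In
particular $Y=Y_p$ does not depend on $p$, and every form in $Y$ has a center.

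Finally, let $\omega$ be close to $\omega_0$ and have a center. By Proposition
\ref{zeros}, each zero of $\omega$ is close to a vertex or to a point of $Z$.
Near a vertex $d\omega\neq0$, whereas $d\omega$ vanishes at a center. So the
center is close to some $p\in Z$, and $\omega\in Y$. Near $\omega_0$, the set of
forms with a center is thus the manifold $Y$ of dimension $3(d+1)$, and so is its
closure $\M(d)$. \qed

\begin{remark}\rm
The residues must be distinct. If $n_i=n_j$, then $\omega_0$ also lies on the
component of $\M(d)$ obtained by replacing $l_il_j$ with a conic \cite{Mov}, and
so it is a singular point. For real lines in general position and natural
residues, $\omega_0$ is therefore smooth if and only if the residues are
distinct.
\end{remark}

\begin{remark}\rm
Fix distinct $n_i$. Among the arrangements in general position, those for which
$\omega_0$ is singular on $\M(d)$ form a Zariski closed set. By Theorem
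\ref{main} this set has no real point, so it is a proper subset, and it lies in
the locus where (b) fails. It is empty for $d=2$, where (b) always holds. We do
not prove that it is empty for $d\geq3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, Le groupe de monodromie du d\'eploiement des
singularit\'es isol\'ees de courbes planes I, \emph{Math. Ann.} 213 (1975),
1--32.

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko,
\emph{Singularities of Differentiable Maps, Vol. II}, Birkh\"auser, 1988.

\bibitem{Fu} W. Fulton, \emph{Algebraic Curves}, Benjamin, 1969.

\bibitem{GM} L. Gavrilov, H. Movasati, Smooth points of the space of plane
foliations with a center, \emph{Int. Math. Res. Not.} 2023, no. 15. Section
numbers refer to arXiv:2203.04019.

\bibitem{GZ} S. M. Gusein-Zade, Intersection matrices for certain singularities
of functions of two variables, \emph{Funct. Anal. Appl.} 8 (1974), 10--13.

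\bibitem{Il} Yu. S. Ilyashenko, The origin of limit cycles under perturbation of
the equation $dw/dz=-R_z/R_w$, where $R(z,w)$ is a polynomial, \emph{Mat. Sb.} 78
(1969), 360--373.

\bibitem{IY} Yu. Ilyashenko, S. Yakovenko, \emph{Lectures on Analytic
Differential Equations}, Graduate Studies in Mathematics 86, Amer. Math. Soc.,
2008.

\bibitem{KY} M. Kita, M. Yoshida, Intersection theory for twisted cycles II,
\emph{Math. Nachr.} 168 (1994), 171--190.

\bibitem{Mov} H. Movasati, Center conditions: rigidity of logarithmic
differential equations, \emph{J. Differential Equations} 197 (2004), 197--217;
arXiv:math/0205068.

\bibitem{Va2} A. Varchenko, Bilinear form of real configuration of hyperplanes,
\emph{Adv. Math.} 97 (1993), 110--144.

\bibitem{Va1} A. Varchenko, Critical points of the product of powers of linear
functions and families of bases of singular vectors, \emph{Compositio Math.} 97
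(1995), 385--401.

\end{thebibliography}

\end{document}
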